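# The Schur multiplier of SL₂ over S-integers and a congruence subgroup property in degree two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutchinson computed $H_2(\mathrm{SL}_2(\mathcal O_S),\mathbb Z)$ when $S$ contains a certain unspecified finite set of places. For number fields we show that it suffices for $S$ to have at least three places, not all complex, and to contain the primes of norm $2,3,4,5,9$. We also complete the computation of $H_2(\mathrm{SL}_2(\mathbb Z[1/n]),\mathbb Z)$ for all $n$. The main step is a degree-two analogue of the centrality of the congruence kernel.

## 1. Introduction

Let $K$ be a number field and $S$ a finite set of places containing the archimedean ones. Write $k_v$ for the residue field at a finite place $v$, and put $q_v=|k_v|$. By Matsumoto and Moore, $H_2(\mathrm{SL}_2(K),\mathbb Z)=K_2(2,K)$. The tame symbols give a complex, exact on the right:
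$$0\to H_2(\mathrm{SL}_2(\mathcal O_S),\mathbb Z)\to K_2(2,K)\to\bigoplus_{v\notin S}k_v^\times\to0. \tag{1}$$
If (1) is exact, its first group is $\mathbb Z^{r_1}\oplus K_2(\mathcal O_S)_+$ [H1, Lemma 6.3]. Here $r_1$ is the number of real places, and the subscript $+$ denotes the kernel of the real symbols.

### Previous results

* Hutchinson [H1, Theorems 6.10 and 6.12] proved that (1) is exact for all $S$ containing some finite set $S_0$. This set comes from a limit argument and is identified only for $K=\mathbb Q$, where $S_0=\{\infty,2,3\}$ works.
* Amorim, Picinini, Ramos and Verissimo [APRV] obtained exactness in the middle when $|S|\ge2$, $S$ has a non-complex place, and $\mathcal O_S$ has no residue field $\mathbb F_2$. Their injectivity theorem still requires an unspecified $S_0$.
* The group $H_2(\mathrm{SL}_2(\mathbb Z[1/n]),\mathbb Z)$ was computed by Adem and Naffah [AN] for $n$ prime. Mirzaii, Ramos and Verissimo [MRV] computed it for $n$ divisible by $2,3,5,7$ or $13$, and left the remaining cases open.

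Rational cohomology is accessible by automorphic methods [BFG]. The difficulty is the torsion.

### New results

Call a finite place $v$ **small** if $q_v\in\{2,3,4,5,9\}$.

**Theorem A.** *Suppose that $|S|\ge3$ and that $S$ contains a real or finite place.*

1. *If $S'\supseteq S$ is any set of places such that $S'\setminus S$ contains no small place, then $H_2(\mathrm{SL}_2(\mathcal O_S),\mathbb Z)\to H_2(\mathrm{SL}_2(\mathcal O_{S'}),\mathbb Z)$ is injective.*
2. *If $S$ contains all small places, then (1) is exact. Hence*
$$H_2(\mathrm{SL}_2(\mathcal O_S),\mathbb Z)\cong\mathbb Z^{r_1}\oplus K_2(\mathcal O_S)_+.$$

In particular, for every number field one can take $S_0$ to be the places above $\infty,2,3,5$. For a totally real field of degree at least three with no small places, such as $\mathbb Q(\cos(2\pi/7))$, no prime needs to be inverted.

**Theorem B.** *Let $n>1$ be squarefree and not prime. Then $H_2(\mathrm{SL}_2(\mathbb Z[1/n]),\mathbb Z)$ injects into $K_2(2,\mathbb Q)$. It is isomorphic to*
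$$\mathbb Z\oplus\bigoplus_{p\mid n}\mathbb Z/(p-1)\quad\text{if $n$ is even},$$
$$\mathbb Z\oplus\mathbb Z\big/\tfrac{p_0-1}{2}\oplus\bigoplus_{p\mid n,\ p\ne p_0}\mathbb Z/(p-1)\quad\text{if $n$ is odd}.$$
*Here $p_0$ is a prime factor of $n$ for which the $2$-adic valuation of $p_0-1$ is least.*

Together with [AN], this settles all $n$. Both theorems rest on the following one.

**Theorem C.** *Suppose that $|S|\ge3$, and let $A$ be a torsion abelian group. Then $\mathrm{SL}_2(K)$ acts trivially on $\varinjlim_\Gamma H^2(\Gamma,A)$, where $\Gamma$ runs over the congruence subgroups of $\mathrm{SL}_2(\mathcal O_S)$.*

The bound $|S|\geq 3$ in Theorem A(1) is sharp: $H_2$ has rank $3$ for $\mathbb Z[1/11]$ by [AN], and rank $1$ for $\mathbb Z[1/143]$. We do not treat function fields.

### Method and credits

We show that, deep in a tower of congruence subgroups, homology relative to the cusps is supplied by split tori up to bounded dimension. When the unit rank is at least two, these toric classes satisfy a linear recurrence and are therefore periodic. A pigeonhole argument then gives Theorem C. Theorem A follows by killing an obstruction in degree three.

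Calegari and Venkatesh [CV] proposed higher analogues of the congruence subgroup property of this kind. The direct limit and its spectral sequence were studied by Hill [Hi]. Our use of units is inspired by Serre [Se]. The recurrence is the classical norm relation for modular symbols, at an auxiliary prime chosen as in Euler system arguments. The complexes of points on the projective line come from the theory of Bloch groups; see [H2].

## 2. The congruence tower

Let $\mathbb A$ be the ring of adeles away from $S$, and let $\varpi_v$ be a uniformizer at $v$. Put
$$G=\mathrm{SL}_2(K),\qquad \bar G=\mathrm{SL}_2(\mathbb A),\qquad G_v=\mathrm{SL}_2(K_v),\qquad M_v=\mathrm{SL}_2(\mathcal O_v),$$
$$M=\prod_{v\notin S}M_v,\qquad U=\mathcal O_S^\times,\qquad X=\mathbb P^1(K).$$
For an open subgroup $J\subset\bar G$, put $\Gamma_J=G\cap J$. The letter $W$ denotes an open subgroup of $M$. The letter $V$ denotes a finite set of places outside $S$, and $G_V=\prod_{v\in V}G_v$.

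Besides class field theory and Chebotarev's theorem, we use the following standard facts.

* **(F1)** $G$ is dense in $\bar G$, and $\Gamma_W$ has finitely many orbits on $X$.
* **(F2)** If $\Gamma_W$ is torsion-free, its trivial module has a finite resolution by finitely generated free modules [BS]. Hence every $\Gamma_W$ has finitely generated homology groups.
* **(F3)** Every finite-index subgroup of $U$ is a congruence subgroup [Ch].
* **(F4)** If $|S|\ge2$, the congruence kernel of $\mathrm{SL}_2(\mathcal O_S)$ is central in the arithmetic completion of $G$. It is trivial if $S$ has a non-complex place [Se].

For a torsion abelian group $A$, put $\mathcal H_S^j(A)=\varinjlim_W H^j(\Gamma_W,A)$. The conjugation action of $G$ extends to an action of $\bar G$ with open stabilizers. By (F4), the action on $\mathcal H^1_S(A)$ is trivial, and $\mathcal H^1_S(A)=0$ if $S$ has a non-complex place.

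Cohomology of topological groups is taken with continuous cochains and discrete coefficients. It is the derived functor of invariants on discrete modules.

The functor $I\mapsto\bigcup_W I^{\Gamma_W}$, from $G$-modules to discrete $\bar G$-modules, is right adjoint to restriction, so it preserves injectives. Its $J$-invariants are $I^{\Gamma_J}$. This gives spectral sequences
$$H^i(J,\mathcal H_S^j(A))\Rightarrow H^{i+j}(\Gamma_J,A), \tag{2}$$
compatible with conjugation and with shrinking $J$.

The group $G_V$ acts cocompactly on a product of trees with compact open stabilizers, so its cohomology commutes with the usual direct limits. Taking $J=G_V\times W'$ and shrinking $W'$ gives
$$H^i(G_V,\mathcal H_S^j(A))\Rightarrow\mathcal H^{i+j}_{S\cup V}(A). \tag{3}$$
This is $G_v$-equivariant for $v\notin S\cup V$.

## 3. Toric classes

In §§3–4 we assume $|S|\ge3$ and fix a prime $\ell$. Coefficients are in $\mathbb F=\mathbb F_\ell$.

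**Lemma 1.** *Every element of $\mathcal H^2_S(\mathbb F)$ is represented by a class in some $H^2(\Gamma_W)$ that vanishes on the stabilizer of every point of $X$.*

*Proof.* The stabilizer of $x$ in $\Gamma_W$ is an extension of a finite-index subgroup $U_W\subset U$ by an additive group $N_W$ commensurable with $\mathcal O_S$. Both are torsion-free for small $W$. By (F3), a sufficiently small $W'$ satisfies $U_{W'}\subset U_W^\ell$ and $N_{W'}\subset\ell N_W$.

A torsion-free abelian group $N$ has $H_*(N)=\bigwedge^*(N/\ell N)$. So restriction from $W$ to $W'$ is zero on all Hochschild–Serre terms of positive total degree. Iterating, any given class dies on the stabilizer of $x$. Now choose a normal open subgroup that works for representatives of the finitely many orbits on $X$. ∎

By Shapiro's lemma, $H_*(\Gamma_W)=H_*(G,\mathbb F[\bar G/W])$. If $\alpha\in H^2(\Gamma_W)$ and $W'\subset tWt^{-1}$, then $t\alpha$ is the pullback of $\alpha$ along $gW'\mapsto gtW$.

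Let $C_i$ be the $\mathbb F$-vector space on the ordered $(i+1)$-tuples of distinct points of $X$. Then $C_\bullet$ resolves $\mathbb F$. Put $C_{\ge1}=C_\bullet/C_0$ and define the hyperhomology group
$$\mathcal R(W)=\mathbb H_2\big(G,\ C_{\ge1}\otimes\mathbb F[\bar G/W]\big).$$
With $\Gamma=\Gamma_W$, there is an exact sequence
$$\bigoplus_{x\in\Gamma\backslash X}H_2(\Gamma_x)\to H_2(\Gamma)\to\mathcal R(W)\to\bigoplus_{x\in\Gamma\backslash X}H_1(\Gamma_x). \tag{4}$$
In particular, $\mathcal R(W)$ is finite.

For distinct $x,y\in X$, let $h_{xy}(u)$ be the matrix acting by $u$ on the line $x$ and by $u^{-1}$ on the line $y$. Suppose that $u\in K^\times$ and that $h_{xy}(u)$ fixes $L\in\bar G/W$. Then $h_{xy}(u)\otimes((x,y)\otimes L)$ defines a class in $H_1(G,C_1\otimes\mathbb F[\bar G/W])$. Its image
$$[x,y,L;u]\in\mathcal R(W)$$
is called a **toric class**. It is additive in $u$ and is unchanged when $(x,y,L)$ is translated by an element of $G$.

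Fix an auxiliary place $w_0$ as follows.

* If $S$ contains a finite place, let $w_0$ be one, and call any two distinct points of $X$ **separated**.
* Otherwise choose $w_0\mid\ell$ and a number $\epsilon>0$. Call two points **separated** if their chordal distance in $\mathbb P^1(K_{w_0})$ is at least $\epsilon$.

Separation is preserved by $\mathrm{SL}_2(\mathcal O_S)$.

**Lemma 2.** *Fix $v\notin S$, the number $\epsilon$, and $W$ with $\Gamma=\Gamma_W$ torsion-free. There is $N\ge1$ such that*
$$[x,y,h_{xy}(\varpi_v)^{jN}W;u]=[x,y,W;u]$$
*for all $j\in\mathbb Z$, all separated $x,y$, and all $u$ with $h_{xy}(u)\in\Gamma$.*

*Proof.* We may assume $u\ne1$, so $u$ has infinite order. Let $Z=\{b\in\mathbb A^\times:h_{xy}(b)\in W\}$. The function
$$\theta(b)=[x,y,h_{xy}(b)W;u]$$
factors through $\mathbb A^\times/K^\times Z=\mathrm{Gal}(F/K)$, where $F/K$ is a finite abelian extension split at $S$.

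*A uniform bound.* Put $K_\infty=K(\mu_{\ell^\infty},U^{1/\ell^\infty})$. The group $\mathrm{Gal}(K_\infty/K(\mu_{\ell^\infty}))$ is a finitely generated $\mathbb Z_\ell$-module on which conjugation acts by the cyclotomic character. So the maximal abelian subextension of $K_\infty/K$ is finite over $K(\mu_{\ell^\infty})$.

The Artin map of $F$ kills an open subgroup $Z_0\subset K_{w_0}^\times$ that is independent of $x,y$. If $w_0\in S$, take $Z_0=K_{w_0}^\times$. Otherwise this follows from separation. In both cases $Z_0$ has infinite image in $\mathrm{Gal}(K(\mu_{\ell^\infty})/K)$, so the closure of this image is open.

Thus $F\cap K_\infty$ lies in a fixed finite extension of $K$. Choose $e\ge1$, independent of $x,y,u$, such that $b=\varpi_v^e$ acts trivially on $F\cap K_\infty$.

*An auxiliary prime.* Since $U$ has rank at least two, there is a unit $u'$, multiplicatively independent of $u$, with $h_{xy}(u')\in\Gamma$. By Kummer theory, the Galois action on the $\ell$-power roots of $u$ and $u'^2$ has open image in $\mathbb Z_\ell^2\rtimes\mathbb Z_\ell^\times$. So for large $k$, some $\sigma\in\mathrm{Gal}(K_\infty/F\cap K_\infty)$ maps to $(0,\ell^{k-1};1+\ell^k)$.

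Apply Chebotarev's theorem to the compatible pair $(b,\sigma)$. We obtain infinitely many places $s$ such that:

* $\varpi_s$ and $b$ have the same image in $\mathrm{Gal}(F/K)$;
* $\ell^k$ exactly divides $q_s-1$;
* $u$ is an $\ell^k$-th power in $k_s^\times$, and $u'^2$ is not.

Thus $u$ has order prime to $\ell$ modulo $s$, while $u'^2$ has order divisible by $\ell$. Choose such an $s\notin S\cup\{v\}$ with $s\nmid\ell$, $M_s\subset W$ and $x\not\equiv y \pmod s$. Replacing $u$ by a power with exponent $\equiv1\pmod\ell$ does not change $\theta$. So we may assume $u\equiv1\pmod{\varpi_s^2}$.

*The recurrence.* Let $\mathsf T$ be the $G$-endomorphism of $\mathbb F[\bar G/W]$ that replaces the $s$-component by the sum of the vertices at distance two in the tree of $G_s$. The $s$-component of $L=h_{xy}(b^j)W$ lies on the apartment joining $x$ to $y$. The element $h_{xy}(u)$ fixes every $L'$ occurring in $\mathsf TL$, so
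$$\mathsf T\theta(b^j)=\sum_{L'}[x,y,L';u].$$

Two of the $L'$ lie on the apartment, namely $h_{xy}(\varpi_s)^{\pm1}L$. The others are permuted by $h_{xy}(u')$, and the summand is constant on each orbit. At a vertex of the apartment, the edges leaving the apartment form a copy of $k_s^\times$ on which $h_{xy}(u')$ acts by $u'^2$. So all these orbits have size divisible by $\ell$. Therefore
$$\mathsf T\theta(b^j)=\theta(b^{j+1})+\theta(b^{j-1}).$$

The map $(z,z')\mapsto(z',\mathsf Tz'-z)$ permutes the finite set $\mathcal R(W)^2$. Hence $N=e\cdot(|\mathcal R(W)|^2)!$ works. ∎

## 4. Proof of Theorem C

**Proposition 3.** *Let $v\notin S$, and suppose that the closure of $U$ in $\mathcal O_v^\times$ is open. If $S$ has no finite place, suppose also that $v\nmid\ell$. Then $G_v$ acts trivially on $\mathcal H^2_S(\mathbb F)$.*

*Proof.* Represent a given class by $\alpha\in H^2(\Gamma)$, with $\Gamma=\Gamma_W$, as in Lemma 1. Write $\varpi=\varpi_v$. We may assume that $\Gamma$ is torsion-free and that $W$ is a principal congruence subgroup whose $v$-component $W_v$ has level $\varpi^k$, with $k\ge1$. Put
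$$t=\mathrm{diag}(\varpi,\varpi^{-1})\in G_v,\qquad W_n=\bigcap_{j=0}^n t^jWt^{-j}.$$
Below, "bounded" means bounded independently of $n$.

The group $W_v$ acts transitively and isometrically on the disc $\Omega=\varpi^k\mathcal O_v\subset\mathbb P^1(K_v)$. The map $g\mapsto g(0)$ identifies $W/W_n$ with the set of discs $\Omega_n=\Omega/\varpi^{k+2n}\mathcal O_v$. Thus
$$\mathcal R(W_n)=\mathbb H_2(\Gamma,C_{\ge1}\otimes\mathbb F[\Omega_n]).$$

**Step 1: two subcomplexes.** The set $X_0=\{x\in X:1/x\in\varpi^k\mathcal O_v\}$ is infinite, $\Gamma$-stable and disjoint from $\Omega$. The tuples in $X_0$ span a resolution of $\mathbb F$. Map the finite free resolution of (F2) into it. The image is supported on a $\Gamma$-stable set $\mathcal E$ of tuples in $X_0$ that is closed under taking faces and has finitely many orbits.

Let $Y_\bullet\subset C_{\ge1}\otimes\mathbb F[\Omega_n]$ be spanned by the elements $\sigma\otimes\omega$ with $\sigma\in\mathcal E$. By construction, $H_2(\Gamma_{W_n})\to\mathcal R(W_n)$ factors through $\mathbb H_2(\Gamma,Y_\bullet)$.

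Enlarge $Y_\bullet$ to $Y'_\bullet$ by adding all $(\sigma,y)\otimes\omega$, where $\sigma\in\mathcal E$ and $y\in K\cap\omega$ is separated from every vertex of $\sigma$. This is again a $\Gamma$-stable subcomplex. Since $Y'_0=0$, its hyperhomology spectral sequence gives an exact sequence
$$H_1(\Gamma,Y'_1)\to\mathbb H_2(\Gamma,Y'_\bullet)\to(Y'_2/\partial Y'_3)_\Gamma. \tag{5}$$

**Step 2: $H_1(\Gamma,Y_1)$ has bounded dimension.** The stabilizer of an edge $(x,x')\in\mathcal E$ is the image under $h_{xx'}$ of a finite-index subgroup of $U$. By hypothesis, its closure has open orbits on $\mathbb P^1(K_v)\setminus\{x,x'\}$. The closure therefore has finitely many orbits on the compact set $\Omega$.

So the basis of $Y_1$ has a bounded number of $\Gamma$-orbits. Each stabilizer is free abelian of rank $|S|-1$, and Shapiro's lemma proves the claim.

**Step 3: for suitable $\epsilon$, the image of $Y_2$ in $(Y'_2/\partial Y'_3)_\Gamma$ has bounded dimension.** It suffices to treat one triangle $\tau=(x_0,x_1,x_2)$ from each of the finitely many orbits in $\mathcal E$. Let $z$ be the coordinate on $\mathbb P^1$ that takes its vertices to $\infty,0,1$.

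Choose a finite-index subgroup $U'\subset U$ with the following property: every Möbius map fixing two vertices of $\tau$, with multiplier in $U'$, is induced by an element of $\Gamma$. Its closure $\overline{U'}\subset K_v^\times$ is open. So the map
$$\Omega\to(K_v^\times/\overline{U'})^2,\qquad \eta\mapsto(z(\eta),1-z(\eta))$$
has finite image. It suffices to show that $\tau\otimes\omega$ and $\tau\otimes\omega'$ have the same class whenever $\omega\neq\omega'$ contain points $\eta,\eta'$ of the same fibre.

Put
$$a_0=\frac{1-z(\eta)}{1-z(\eta')},\qquad b_0=\frac{z(\eta')}{z(\eta)}.$$
These lie in $\overline{U'}$. Moreover $a_0b_0\ne1$ and $z(\eta)=(1-a_0)/(1-a_0b_0)$. Choose $a,b\in U'$ close to $a_0,b_0$ at $v$, and define $y,y'\in X$ by
$$z(y)=\frac{1-a}{1-ab},\qquad z(y')=\frac{b(1-a)}{1-ab}. \tag{6}$$
Then $y\in\omega$ and $y'\in\omega'$. Also
$$z(y')=b\,z(y),\qquad 1-z(y')=a^{-1}(1-z(y)),\qquad \frac{z(y')}{1-z(y')}=ab\,\frac{z(y)}{1-z(y)}.$$

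These identities show that, for each pair $x_i,x_j$, some element of $\Gamma$ fixes $x_i$ and $x_j$ and sends $y$ to $y'$. It therefore sends $\omega$ to $\omega'$. In the coinvariants three pairs of faces cancel, leaving
$$\partial\big((\tau,y')\otimes\omega'-(\tau,y)\otimes\omega\big)=\tau\otimes\omega-\tau\otimes\omega'.$$

It remains to arrange separation when $S$ has no finite place. Shrink $U'$ at the outset so that its elements are $\equiv1$ modulo $v$ and $w_0$. Fix $c\in U'$ of infinite order. Since $v\nmid\ell$, every coset $cU'^{\ell^i}$ is dense in $\overline{U'}$. Since $w_0\mid\ell$, these cosets shrink to $c$ in $K_{w_0}$.

Choose $a,b$ in such a coset, for a fixed large $i$. At $w_0$, the values in (6) are then close to $1/(1+c)$ and $c/(1+c)$, which differ from $0,1,\infty$. So one $\epsilon$, independent of $n$, works for all our representative triangles.

**Step 4: pigeonhole.** Let $P_n\subset\mathcal R(W_n)$ be spanned by the classes $[x,y,\omega;u]$ with $x\in X_0$ and $y\in K\cap\omega$ separated. The edges of $Y'_1$ outside $Y_1$ contribute only such classes. By (5) and Steps 2–3, the image of $H_2(\Gamma_{W_n})$ in $\mathcal R(W_n)/P_n$ has bounded dimension.

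For $0\le j\le n$, let $p_j:\mathcal R(W_n)\to\mathcal R(W)$ be induced by $gW_n\mapsto gt^jW$. Given a generator $[x,y,\omega;u]$ of $P_n$, put
$$g=\begin{pmatrix}1&y\\1/x&1\end{pmatrix}\begin{pmatrix}1&0\\0&(1-y/x)^{-1}\end{pmatrix}\in W_v.$$
Then $g(\infty)=x$, $g(0)=y$ and $\omega=gW_n$. Hence $gt^jW=h_{xy}(\varpi)^jW$, and
$$p_j[x,y,\omega;u]=[x,y,h_{xy}(\varpi)^jW;u].$$
By Lemma 2, $p_{jN}-p_0$ kills $P_n$.

By (4), $\alpha$ is the pullback of a linear form $\tilde\alpha$ on $\mathcal R(W)$. The forms $\tilde\alpha\circ(p_{jN}-p_0)$ factor through $\mathcal R(W_n)/P_n$. Their pullbacks to $H_2(\Gamma_{W_n})$ are the classes $t^{jN}\alpha-\alpha$, for $0\le j\le n/N$. These classes therefore lie in a set of bounded cardinality, and for large $n$ two of them coincide.

So the stabilizer of $\alpha$ in $G_v$ is open and contains a nontrivial power of $t$. It then contains all elementary matrices, and hence equals $G_v$. ∎

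*Proof of Theorem C.* Proposition 3 applies at every place $r\notin S$ with $K_r=\mathbb Q_p$ and $p\ne\ell$, because infinite closed subgroups of $\mathbb Z_p^\times$ are open.

Let $v\notin S$ be arbitrary. Density in $\mathcal O_v^\times$ can be tested in a finite quotient. By Dirichlet's theorem, there is therefore a finite nonempty set $V$ of such places $r\ne v$ for which $\mathcal O_{S\cup V}^\times$ is dense in $\mathcal O_v^\times$. By Proposition 3, $G_V$ acts trivially on $\mathcal H_S^2(\mathbb F)$, and $G_v$ acts trivially on $\mathcal H^2_{S\cup V}(\mathbb F)$.

By (F4), $G_v$ also acts trivially on the rows $j=0,1$ of (3). Hence $E_2^{0,2}=\mathcal H_S^2(\mathbb F)$ has a finite filtration with trivial $G_v$-action on the quotients. As $G_v$ is perfect, it acts trivially.

The same filtration argument extends the result to finite $A$, and direct limits extend it to torsion $A$. Finally, the $G_v$ generate a dense subgroup of $\bar G$, and stabilizers are open. ∎

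## 5. The obstruction in degree three

From now on $S$ contains a non-complex place. Cohomology has coefficients in $D=\mathbb Q_\ell/\mathbb Z_\ell$, and homology has coefficients in $\mathbb Z$. Since $\mathcal H^1_S(D)=0$, (2) gives exact sequences
$$0\to H^2(J)\to H^2(\Gamma_J)\to\mathcal H_S^2(D)^J\xrightarrow{d_3}H^3(J)\to H^3(\Gamma_J). \tag{7}$$

Put $J_V=G_V\times\prod_{v\notin S\cup V}M_v$. We use the following consequence of the Hochschild–Serre spectral sequence. The group $H^2$ of a product of two groups is the sum of their $H^2$ if one factor is topologically perfect. The same holds for $H^3$ if both are. The groups $G_v$ are perfect, and so is $M_v$ when $q_v>3$.

Let $T\subset B\subset \mathrm{SL}_2$ be the diagonal and upper triangular subgroups. Let $\delta_a$ denote conjugation by $\mathrm{diag}(a,1)$. Put $M_v'=\delta_{\varpi_v}M_v$ and $I_v=M_v\cap M_v'$. The decomposition $G_v=M_v*_{I_v}M_v'$ gives a Mayer–Vietoris sequence.

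**Lemma 4.**

(a) *If $v\nmid\ell$, then $H^2(M_v)=0$, and $H^3(G_v)\to H^3(M_v)\oplus H^3(M_v')$ is injective.*

(b) *If $v\mid\ell$ and $v$ is not small, then $H^i(G_v)\to H^i(M_v)$ is bijective for $i=2$ and injective for $i=3$.*

*Proof.* (a) The groups $M_v$ and $I_v$ have the cohomology of $\mathrm{SL}_2(k_v)$ and $k_v^\times$ respectively. The Sylow $\ell$-subgroups of these are cyclic or generalized quaternion, so $H^2(M_v)=H^2(I_v)=0$. Apply Mayer–Vietoris.

(b) Since $q_v>3$, the abelianization of $I_v$ is $k_v^\times$, so $H^1(I_v)=0$. The index $q_v+1$ is prime to $\ell$, so $H^i(M_v')\to H^i(I_v)$ is injective for all $i$. By Mayer–Vietoris, it remains to prove that this map is surjective for $i=2$. By symmetry we may replace $M_v'$ by $M_v$.

We have $\mathrm{Map}(\mathbb P^1(k_v),D)=D\oplus \mathrm{St}_D$. The module $\mathrm{St}_D$ is divisible, and its $\ell$-torsion is the Steinberg module $\mathrm{St}$. So it suffices to show that $H^2(M_v,\mathrm{St})=0$.

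As a module for $\mathrm{SL}_2(k_v)$, the module $\mathrm{St}$ is projective, self-dual and absolutely irreducible of dimension $q_v$. If $M_v(1)$ is the kernel of reduction, it follows that
$$H^2(M_v,\mathrm{St})=\big(H^2(M_v(1),\mathbb F_\ell)\otimes\mathrm{St}\big)^{\mathrm{SL}_2(k_v)}.$$

The congruence filtration of $M_v(1)$ is central, with quotients $\mathfrak{sl}_2(k_v)$. Put $\mathfrak g=\mathrm{Hom}(\mathfrak{sl}_2(k_v),\overline{\mathbb F}_\ell)$, which is a sum of three-dimensional modules. By repeated use of Hochschild–Serre, every composition factor of $H^2(M_v(1),\overline{\mathbb F}_\ell)$ occurs in $\mathfrak g$ or $\mathfrak g\otimes\mathfrak g$.

These factors have dimension at most $9$. For $q_v=7$ they have dimension at most $6$, because $\mathfrak g\otimes\mathfrak g=\mathrm{Sym}^2\mathfrak g\oplus\bigwedge^2\mathfrak g$. For $q_v=8$ they have dimension at most $4$, because $\mathfrak{sl}_2$ contains the scalars. In every case their dimension is less than $q_v$, so none is $\mathrm{St}$. ∎

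Now assume $|S|\ge3$, and let $\alpha\in H^2(\mathrm{SL}_2(\mathcal O_S))$. By (F2) it has finite order, say $m$. By Theorem C we can form
$$o=d_3\alpha\in H^3(\bar G),\qquad o_v=o|_{G_v}.$$
By (7), $o$ vanishes on both $G$ and $M$. The product rule gives
$$o|_{J_V}=\sum_{v\in V}\mathrm{pr}_v^*\,o_v, \tag{8}$$
first for large $V$ and then for all $V$ by restriction. Consequently
$$\sum_{v\notin S}\langle o_v,\zeta\rangle=0\qquad\text{for all }\zeta\in H_3(G), \tag{9}$$
where only finitely many terms are nonzero.

For $v\nmid\ell$, let $Q_v$ be the $\ell$-part of the relative homology group $H_3(\mathrm{SL}_2(k_v),T(k_v))$. It is a quotient of $H_3(\mathrm{SL}_2(k_v))$, since $H_2(k_v^\times)=0$. Put $\ell^*=\ell$ for odd $\ell$, and $\ell^*=4$ for $\ell=2$. The next lemma is proved in §6.

**Lemma 5.** *Let $v\ne v'$ satisfy $q_v\equiv q_{v'}\equiv-1\pmod{\ell^*}$, with $q_v>3$ and with $q_{v'}$ odd and sufficiently large. Let $R\subset K$ be the ring of elements integral at $v$ and $v'$. Then reduction*
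$$H_3(\mathrm{SL}_2(R),T(R))\to Q_v\oplus Q_{v'}$$
*is surjective.*

**Proposition 6.** *If $v\notin S$ is not small, then $o_v=0$.*

*Proof.* For $v\mid\ell$ this follows from Lemma 4(b).

For any $v\nmid\ell$ outside $S$, represent $o_v$ by a continuous cocycle that vanishes identically on $M_v$. Its pullback by $\delta_{\varpi_v}$ vanishes on $T(\mathcal O_v)$, and so defines
$$\phi_v\in H^3(M_v,T(\mathcal O_v))=\mathrm{Hom}(Q_v,D)\subset H^3(\mathrm{SL}_2(k_v)).$$
This class depends on $\varpi_v$ only modulo $\varpi_v^2$. By Lemma 4(a), $\phi_v=0$ implies $o_v=0$.

We apply (9) to the following cycles. Let $\xi$ be a $3$-chain in the bar complex of $G$ whose boundary is supported in $T(K)$. Since $\delta_a$ fixes $T$ pointwise, $\zeta_a=\delta_a\xi-\xi$ is a cycle for every $a\in K^\times$. At a place $w\notin S$ we have three rules.

1. If $a$ is a $2m$-th power in $K_w$, then $\langle o_w,\zeta_a\rangle=0$. Indeed, in the homology of the discrete group $\mathrm{SL}_2(K_w)$ we have $\zeta_{ab}=\zeta_a+\delta_a\zeta_b$, and $\delta_a$ is inner when $a$ is a square. So $a\mapsto\zeta_a$ is a homomorphism on squares.
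2. If $\xi$ is supported in $M_w$ and $w(a)=0$, then $\langle o_w,\zeta_a\rangle=0$, because $o_w|_{M_w}=0$.
3. If $\xi$ is supported in $M_w$, $w\nmid\ell$, and $a\equiv\varpi_w\pmod{\varpi_w^2}$, then $\langle o_w,\zeta_a\rangle=\phi_w(\xi_w)$, where $\xi_w\in Q_w$ is the reduction of $\xi$. This follows from the definition of $\phi_w$.

**Case 1: $\ell\nmid q_v+1$.** Since $o_v$ vanishes on $I_v$, the class $\phi_v$ vanishes on a Borel subgroup of $\mathrm{SL}_2(k_v)$. This subgroup has index prime to $\ell$, so $\phi_v=0$.

**Case 2: $\ell=2$ and $q_v\equiv1\pmod 4$.** Let $\Delta\ni-1$ be a subgroup of the multiplicative group of a field of characteristic not $2$, viewed inside $T$. Let $N_\Delta$ be generated by $\Delta$ and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $H_3(N_\Delta,\Delta)=H_2(N_\Delta,\mathbb Z^-)$, where $\mathbb Z^-$ is the sign module of $N_\Delta/\Delta$.

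In the Hochschild–Serre spectral sequence for this module, $E^2_{3,0}=0$ and $E^2_{1,1}=\Delta/\Delta^2$. The differential from $E^2_{2,0}=\mathbb Z/2$ to $E^2_{0,1}=\Delta$ has image $\{\pm1\}$. To see this, reduce by naturality to $\Delta=\{\pm1\}$ and use $H_1(\mathbb Z/4,\mathbb Z^-)=0$. We obtain a natural surjection
$$\nu:H_3(N_\Delta,\Delta)\to\Delta/\Delta^2,$$
which is bijective when $\Delta$ is cyclic.

Choose $b\in K^\times$ that is a nonsquare unit at $v$ and a nonsquare at some non-complex place of $S$. Take $\Delta=\langle-1,b\rangle$ and a relative cycle $\xi$ with $\nu(\xi)=b$. The subgroup $N_{k_v^\times}$ has odd index in $\mathrm{SL}_2(k_v)$, so $\xi_v$ generates $Q_v$. On the other hand, $\xi_w=0$ at every odd place where $b$ is a square unit.

Let $\Sigma$ be the set of places outside $S$ where $b$ is not a unit. We seek a further place $w$ and an element $a$ such that $a\mathcal O_S=\mathfrak p_v\mathfrak p_w$ and $a$ is a $2m$-th power at $\Sigma$. This amounts to prescribing the Frobenius of $w$ in an abelian extension split at $S$. That extension does not contain $\sqrt b$. So we can also require $w$ to be odd and split in $K(\sqrt b)$.

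Take $a$ as the uniformizer at $v$ and $w$. Then (9) reads $\phi_v(\xi_v)=0$, so $o_v=0$.

**Case 3: $q_v\equiv-1\pmod{\ell^*}$.** By Chebotarev's theorem there is $v'\notin S$ as in Lemma 5. Let $\xi$ be any relative $3$-cycle for $(\mathrm{SL}_2(R),T(R))$. Let $\Sigma$ be the set of places outside $S$ where $\xi$ is not integral.

Every ray class contains infinitely many primes. So, given a small open subgroup $Z$ of the full idele group, we can find a further place $w\nmid\ell$ and $a\in K^\times$ with
$$\varpi_v\varpi_{v'}\varpi_w\in aZ.$$
If $Z$ is small enough, rule 1 applies at $\Sigma$ and rule 3 applies at $v$ and $v'$. Rule 2 applies at all other places outside $S$ except $w$.

We may assume that $Z$ has trivial Artin image in $\mathrm{Gal}(K(\mu_{\ell^*})/K)$. The idele $\varpi_v\varpi_{v'}$ also has trivial image, so $q_w\equiv1\pmod{\ell^*}$. By Cases 1 and 2, $o_w=0$.

Thus (9) reads $\phi_v(\xi_v)+\phi_{v'}(\xi_{v'})=0$. This holds for every $\xi$, so Lemma 5 gives $\phi_v=0$. ∎

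## 6. Proof of Lemma 5

Write $k=k_v$ and $k'=k_{v'}$. For $\Lambda\in\{R,k,k'\}$, let $C_i(\Lambda)$ be the free abelian group on the $(i+1)$-tuples in $\mathbb P^1(\Lambda)$ that are pairwise distinct modulo each maximal ideal. Put
$$\mathbb H(\Lambda)=\mathbb H_3(\mathrm{SL}_2(\Lambda),C_{\ge1}(\Lambda)),\qquad P(\Lambda)=H_3\big(C_\bullet(\Lambda)_{\mathrm{SL}_2(\Lambda)}\big).$$

**Reduction to $P$.** The edge map $\mathbb H(\Lambda)\to P(\Lambda)$ is surjective. Indeed, the only obstruction is the differential $d^2$ into $E^2_{1,1}=\Lambda^\times/\{\pm1\}$. Comparison with the full complex $C_\bullet(\Lambda)$ shows that the image of $d^2$ is killed by the boundary map to $H_1(B(\Lambda))$. The composite of that map with $H_1(B(\Lambda))\to\Lambda^\times$ is $u\mapsto u^{-2}$, which is injective on $\Lambda^\times/\{\pm1\}$.

There is also a natural map $\mathbb H(\Lambda)\to H_3(\mathrm{SL}_2(\Lambda),B(\Lambda))$. It is bijective for $\Lambda=k,k'$, because the complex of injective words on $q+1$ letters has no reduced homology below degree $q$ [Fa]. Hence the $\ell$-part of $\mathbb H(k)$ is $Q_v$.

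The kernel of $\mathbb H(k)\to P(k)$ is killed by $2$, since $H_2(k^\times)=0$ and triples have stabilizer $\{\pm1\}$. If $\ell=2$, the Sylow $2$-subgroup of $\mathrm{SL}_2(k)$ is generalized quaternion. The $2$-part of $H_3(\mathrm{SL}_2(k))$ is cyclic of the same order, while that of $H_3(T(k))$ has order $2$. So $Q_v$ is then cyclic of order at least $4$. For every $\ell$ we conclude that $Q_v/\ell=P(k)/\ell$, and likewise for $v'$.

Finally, $H_2(B(R),T(R))$ is killed by an integer prime to $\ell$. It is built from subquotients of $H_i(T(R),\bigwedge^j_{\mathbb Z}R)$ with $j\ge1$. These groups are $\mathbb Z[1/\ell]$-modules. By the "centre kills" argument they are killed by $n^{2j}-1$, for any integer $n>1$ invertible in $R$. So $H_3(\mathrm{SL}_2(R),T(R))$ and $H_3(\mathrm{SL}_2(R),B(R))$ have the same image in $Q_v\oplus Q_{v'}$.

By Nakayama's lemma, it remains to prove that
$$P(R)\to P(k)/\ell\oplus P(k')/\ell$$
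is surjective.

**Explicit cycles.** Represent points by unimodular vectors, and let $d_{ij}$ be the determinant of the $i$-th and $j$-th vectors. Orbits of triples are classified by the square class $\langle c\rangle$ of $c=d_{01}d_{02}d_{12}$. Orbits of quadruples are classified by symbols $\langle c\rangle[t]$ with $t,1-t\in\Lambda^\times$, where
$$t=\frac{d_{01}d_{23}}{d_{02}d_{13}},\qquad 1-t=\frac{d_{03}d_{12}}{d_{02}d_{13}}.$$
Computing the four faces gives
$$\partial(\langle c\rangle[t])=-\langle c\rangle(\langle t\rangle-1)(\langle1-t\rangle-1).$$
So the following are cycles:

* (I) $\langle c\rangle[t]$ with $t$ a square;
* (II) $\langle c\rangle[t]$ with $1-t$ a square;
* (III) $\langle c\rangle[t]+\langle ct\rangle[t']$ with $t'/t$ and $(1-t)/(1-t')$ squares.

Over a finite field these generate all cycles. Indeed, every symbol not of type I or II has boundary $\pm2(\langle\varepsilon\rangle-1)$, where $\varepsilon$ is a nonsquare and the sign is determined by $c$. Each type occurs over both $k$ and $k'$. In characteristic $2$ type I suffices to generate, and there we consider type III only with $t=t'$.

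Any two cycles of the same type, one over $k$ and one over $k'$, have a common lift to a cycle over $R$. For types I and II this is the Chinese remainder theorem.

For type III, lift $t,t'$ to distinct elements of each completion so that $(1-t)/(1-t')$ and $t'/t$ remain squares. In odd residue characteristic any distinct lifts work. In residue characteristic $2$, take the lifts very close together. Approximate these two ratios at both places by squares $a,b\in K^\times$. As in (6), the elements $(1-a)/(1-ab)$ and $b(1-a)/(1-ab)$ then give the required lift.

**Surjectivity.** Let $\psi:P(k)\to\mathbb F_\ell$ and $\psi':P(k')\to\mathbb F_\ell$ satisfy $\psi+\psi'=0$ on $P(R)$. By the lifting property, $\psi'$ is constant on each of the three types.

Since $k'$ is large, Ramsey's theorem gives $x_0,\dots,x_4\in k'$ such that all $x_i-x_j$ with $i<j$ lie in one square class. The five faces of this tuple are of both types I and II, and their alternating sum is a boundary. So $\psi'$ vanishes on types I and II. Twice any one face has type III, so $\psi'$ vanishes on that type too.

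Thus $\psi'=0$, and the lifting property then gives $\psi=0$. ∎

## 7. Proofs of Theorems A and B

Put $\Gamma=\mathrm{SL}_2(\mathcal O_S)$.

**Theorem A(1).** Homology commutes with direct limits, so we may assume that $V=S'\setminus S$ is finite. Let $\alpha\in H^2(\Gamma)$. By (8) and Proposition 6, $o|_{J_V}=0$. By (7), there is $\beta\in H^2(\mathrm{SL}_2(\mathcal O_{S'}))$ such that $\alpha-\beta|_\Gamma$ comes from $H^2(M)$.

By Lemma 4 and the product rule, $H^2(J_V)\to H^2(M)$ is surjective. Hence $\alpha$ itself extends to $\mathrm{SL}_2(\mathcal O_{S'})$. This holds for every $\alpha$ and every $\ell$, so by duality the map on $H_2$ is injective. ∎

**The image in $K_2(2,K)$.** This argument does not use Theorem C and is valid for $|S|\ge2$. Put
$$\mathcal Z_v=\ker\big(H^2(G_v)\to H^2(M_v)\big).$$
For $v\notin S$, every element of $\mathcal Z_v$ vanishes on $\Gamma$. Conversely, suppose that $\beta\in H^2(G)$ vanishes on $\Gamma$. By (7), it extends to a class on $\bar G$ that vanishes on $M$. By the product rule, $\beta=\sum_{v\notin S}\beta_v$ as a function on $H_2(G)$, with $\beta_v\in \mathcal Z_v$.

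Therefore the image of $H_2(\Gamma)$ is the common kernel of the elements of $\mathcal Z_v$, taken over all $v\notin S$ and all $\ell$.

By Moore's theorem [Mo], $H^2(G_v)=\mathrm{Hom}(\mu(K_v),D)$, and these classes evaluate on $K_2(2,K)$ through the Hilbert symbol. For $v\nmid\ell$, they are the $D$-valued characters of the tame symbol, and they all lie in $\mathcal Z_v$ by Lemma 4(a). For $v\mid\ell$ not small, $\mathcal Z_v=0$ by Lemma 4(b).

**Theorem A(2).** The preceding description shows that (1) is exact in the middle. Injectivity is part (1), with $S'$ the set of all places. ∎

**Theorem B.** There is an isomorphism
$$K_2(2,\mathbb Q)\cong\mathbb Z\oplus\bigoplus_p\mathbb F_p^\times,$$
see [H1, Example 6.2 and §8]. Write its coordinates as $(e,(a_p))$. The $a_p$ are the tame symbols, and $(-1)^e$ is the real Hilbert symbol.

For odd $p$, the group $\mu(\mathbb Q_p)$ has no $p$-part. So the only possible condition on the image beyond the tame symbols is the vanishing of the $2$-adic Hilbert symbol when $n$ is odd.

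The class of this symbol does lie in $\mathcal Z_2$. Otherwise the description of the image for $S=\{\infty,3\}$ would give a surjection
$$H_2(\mathrm{SL}_2(\mathbb Z[1/3]))\to\mathbb Z\oplus\mathbb F_3^\times,$$
whereas the source is $\mathbb Z$ by [AN].

Let $E_n$ be the image of $H_2(\mathrm{SL}_2(\mathbb Z[1/n]))$. For even $n$ we get $E_n=\mathbb Z\oplus\bigoplus_{p\mid n}\mathbb F_p^\times$. For odd $n$, Hilbert reciprocity shows that $E_n$ is the subgroup of this group defined by
$$(-1)^e\prod_{p\mid n}\Big(\frac{a_p}{p}\Big)=1.$$
This subgroup has rank one, and its torsion is the kernel of the product of the Legendre symbols. Let $g_p$ generate the $2$-part of $\mathbb F_p^\times$. The $2$-part of that kernel is the direct sum of the cyclic groups generated by $g_{p_0}^2$ and by $g_pg_{p_0}$ for $p\ne p_0$. So $E_n$ is the group displayed in Theorem B.

It remains to prove injectivity. Put $n'=\mathrm{lcm}(n,13)$. By Theorem A(1), $H_2(\mathrm{SL}_2(\mathbb Z[1/n]))$ injects into $H_2(\mathrm{SL}_2(\mathbb Z[1/n']))$. By [MRV, Theorem A], for multiples $n'$ of $13$ the latter group is abstractly isomorphic to the group displayed in Theorem B for $n'$, that is, to $E_{n'}$. A surjection between isomorphic finitely generated abelian groups is injective. Hence $H_2(\mathrm{SL}_2(\mathbb Z[1/n']))\to E_{n'}$ is injective, and the theorem follows. ∎
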